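\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Bi-univalent Functions and the Brannan--Clunie Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C50; Secondary 30C75, 30C85}

\begin{abstract}
A univalent function $f(z)=z+a_2z^2+\dotsb$ in the unit disc is called bi-univalent if its local inverse at the origin also extends to a univalent function in the unit disc. The Brannan--Clunie conjecture asserts that $|a_2|\le\sqrt2$ for every such function.

We prove the conjecture in the stronger form $|a_2|<1.36$. The best earlier bound was $1.485$, and values larger than $4/3$ are known to occur. The main step is an extremal problem for cuts in a prescribed homotopy class. Its solution shows that a sublevel set of a univalent function vanishing at the origin can have a second component only in the ring $0.9306\ldots\le|z|<1$, and that this radius is sharp.
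\end{abstract}

\maketitle
\tableofcontents

\section{Bi-univalent functions and their second coefficient}\label{sec1}

\subsection{Introductory example}\label{sec1.1}

Let $\D$ be the unit disc and let $S$ be the class of holomorphic univalent functions $f(z)=z+a_2z^2+\dotsb$ in $\D$. A function $f\in S$ is \emph{bi-univalent} if there is $g\in S$ such that $g(f(z))=z$ near the origin. We denote the class of such functions by $\sigma$.

The simplest way to produce them is to take two univalent functions in $\D$ with the same derivative at the origin,
\begin{equation}\label{eq1.1}
\varphi_j(\zeta)=e^{x}(\zeta+c_j\zeta^2+\dotsb),\qquad x\in\mathbb R,\quad j=1,2,
\end{equation}
and to form $f=\varphi_2\circ\varphi_1^{-1}$. If both images $\varphi_j(\D)$ contain $\D$, then $f\in\sigma$. Let $\sigma_1$ be the subclass obtained in this way.

Throughout the paper we write
$$
\av{h}=\frac1{2\pi}\int_{-\pi}^{\pi}h(t)\,dt,\qquad h^{\pm}=\max(\pm h,0).
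$$
Let $h_j(t)=\log|\varphi_j(e^{it})|$, where boundary values are radial limits. For any univalent functions \eqref{eq1.1} the quotients $\varphi_j(\zeta)/\zeta$ are outer functions of class $H^p$, $p<1/2$ \cite[Ch.~3]{Du70}. Hence
\begin{equation}\label{eq1.2}
\av{h_j}=x,\qquad c_j=2\av{h_je^{-it}},
\end{equation}
and the second coefficient of the germ $\varphi_2\circ\varphi_1^{-1}$ is
\begin{equation}\label{eq1.3}
a_2=e^{-x}(c_2-c_1)=2e^{-x}\av{(h_2-h_1)e^{-it}}.
\end{equation}
In the class $\sigma_1$ we have $h_j\ge0$, and therefore $|a_2|\le4xe^{-x}\le4/e=1.4715\ldots$. The sharp constant was found by E.~Netanyahu \cite{Ne69}; see also T.~Suffridge \cite{Su69}.

\begin{theorem}[Netanyahu]\label{thm1.1}
The maximum of $|a_2|$ in the class $\sigma_1$ is $4/3$.
\end{theorem}

\subsection{The coefficient problem in the full class}\label{sec1.2}

The class $\sigma$ was introduced in 1967 by M.~Lewin \cite{Le67}, who derived the bound $|a_2|<1.51$ from the Grunsky inequalities. The conjecture
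\begin{equation}\label{eq1.4}
|a_2|\le\sqrt2,\qquad f\in\sigma,
\end{equation}
goes back to the proceedings of the 1979 Durham conference \cite{BC80} and carries the names of D.~Brannan and J.~Clunie.

D.~Styer and D.~Wright \cite{SW81} showed that the problem does not reduce to Theorem~\ref{thm1.1}: there are functions in $\sigma$ with $|a_2|>4/3$. They also proved that every $f\in\sigma$ has the form $\varphi_2\circ\varphi_1^{-1}$ with locally univalent, at most two-valent $\varphi_j$.

D.~Tan \cite{Ta84} lowered Lewin's bound to $1.485$. As far as we know, this has remained the best estimate in $\sigma$. Inequality \eqref{eq1.4} has been verified in various subclasses. A.~Kedzierawski \cite{Ke85} proved it when $f$ and $g$ are both starlike, and further cases are treated in \cite{SSKK15}. We refer to \cite{KKR12} for more history and to \cite{OTZ26} for recent work on $\sigma$.

The difference between $\sigma$ and $\sigma_1$ is topological. The set $\{z\in\D:|f(z)|<1\}$ may be disconnected, and the identity $g\circ f=\mathrm{id}$ holds only on the component which contains the origin. Our proof consists in controlling the other components.

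\section{Netanyahu's domains}\label{sec2}

We shall use the extremal domains of \cite{Ne69} for comparison. Here we derive the formulas which we need.

For $0<s<1$ put $\kappa=4s/(1+s)^2$ and define $\theta_s\in(0,\pi)$ by $\sin^2(\theta_s/2)=\kappa$. Let
$$
\Gamma_s=\{e^{i\theta}:\theta_s\le|\theta|\le\pi\},\qquad
N_s=\C\setminus\bigl(\Gamma_s\cup(-\infty,-1]\bigr).
$$
Let $k(z)=z/(1-z)^2$ be the Koebe function. The conformal map $\psi_s:\D\to N_s$ with $\psi_s(0)=0$, $\psi_s'(0)>0$ is given by
\begin{equation}\label{eq2.1}
k(\psi_s(\zeta))=\kappa^{-1}k(m),\qquad m=4s\,k(\zeta).
\end{equation}

Indeed, $\zeta\mapsto m$ maps $\D$ onto $\C\setminus(-\infty,-s]$. Since $k(-s)=-\kappa/4$, the equation $k(z)=\kappa^{-1}k(m)$ defines a conformal map $m\mapsto z$ of $\D\setminus(-1,-s]$ onto $\D$. It takes $\partial\D\setminus\{-1\}$ to $\partial\D\setminus\Gamma_s$. By reflection it extends to a conformal map of $\ol\C\setminus[-1/s,-s]$ onto $\ol\C\setminus\Gamma_s$, and the extension takes $(-\infty,-1/s)$ to $(-\infty,-1)$.

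Let $H_s(t)=\log|\psi_s(e^{it})|$ and $v=|\sin(t/2)|$. For $\zeta=e^{it}$ we have $m=-s/v^2$, so \eqref{eq2.1} gives
\begin{equation}\label{eq2.2}
\cosh\frac{H_s(t)}2=\frac{s+v^2}{(1+s)v}=1+\frac{(s-v)(1-v)}{(1+s)v}\quad\text{for }0<v\le s,
\end{equation}
while $H_s(t)=0$ for $v\ge s$. Thus $H_s$ is nonnegative, even, and nonincreasing on $(0,\pi]$. Next, \eqref{eq2.1} implies
$$
\psi_s(\zeta)=(1+s)^2\bigl(\zeta+(4s-2s^2)\zeta^2+\dotsb\bigr),
$$
and by \eqref{eq1.2}
\begin{equation}\label{eq2.3}
\av{H_s}=2\log(1+s),\qquad \av{H_s\cos t}=2s-s^2 .
\end{equation}
We also set $H_0\equiv0$. The value $4/3$ in Theorem~\ref{thm1.1} is attained for $\varphi_2=\psi_{1/2}$ and $\varphi_1(\zeta)=-\psi_{1/2}(-\zeta)$.

\section{An estimate for the second coefficient in the class $\sigma$}\label{sec3}

\subsection{The Gr\"otzsch ring and the constant $\rho$}\label{sec3.1}

The modulus of a ring domain conformally equivalent to $\{1<|z|<R\}$ is $(2\pi)^{-1}\log R$. It equals the modulus of the family of Jordan curves which separate the two boundary components.

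The modulus of the Gr\"otzsch ring $\D\setminus[0,r]$ is denoted by $\mu(r)/2\pi$. The function $\mu$ decreases on $(0,1)$ from $\infty$ to $0$ and satisfies
\begin{equation}\label{eq3.1}
\mu(r)\,\mu\Bigl(\frac{1-r}{1+r}\Bigr)=\frac{\pi^2}2,\qquad \mu(r)<\log\frac4r ;
\end{equation}
see \cite[Ch.~II]{LV73}. We fix two constants $\rho$ and $M$ by
$$
\mu(\rho)=\frac\pi3\quad(\rho=0.9306\ldots),\qquad M=0.072 .
$$
By \eqref{eq3.1} we have $(1-\rho)/(1+\rho)<4e^{-3\pi/2}<0.03594<\tanh(M/2)$. Hence
\begin{equation}\label{eq3.2}
\rho>e^{-M}.
\end{equation}

\subsection{Main Theorem}\label{sec3.2}

\begin{theorem}\label{thm3.1}
Every $f\in\sigma$ satisfies
$$
|a_2|\le3e^{-0.792}=1.3588\ldots .
$$
In particular, the Brannan--Clunie conjecture \eqref{eq1.4} is true.
\end{theorem}

The theorem also shows that $\sqrt2$ is not the best constant. Together with the example of \cite{SW81} it gives
$$
\frac43<\sup_{f\in\sigma}|a_2|<1.36,
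$$
so the supremum is determined to within two percent. We do not find its exact value.

\subsection{Outline of the proof}\label{sec3.3}

The proof has three components. The first concerns an arbitrary univalent function. No normalization of $f'(0)$ is involved, so it applies to all sublevel sets.

\begin{theorem}\label{thm3.2}
Let $f$ be holomorphic and univalent in $\D$, with $f(0)=0$. Then every component of $\{z\in\D:|f(z)|<1\}$ which does not contain the origin lies in $\{|z|\ge\rho\}$. The constant $\rho$ cannot be increased.
\end{theorem}

This is proved in Section~\ref{sec4}. We then remove the additional components for $f$ and for $g$, and glue together what remains of the two discs. In contrast with \cite{SW81}, this produces univalent functions $\varphi_j$. The price is that their images may miss a thin part of $\D$.

\begin{theorem}\label{thm3.3}
Let $f,g\in S$ be holomorphic in a neighborhood of $\ol\D$ and let $g\circ f=\mathrm{id}$ near the origin. Then $f=\varphi_2\circ\varphi_1^{-1}$ near the origin, where $\varphi_1,\varphi_2$ are bounded univalent functions of the form \eqref{eq1.1} and
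\begin{equation}\label{eq3.3}
h_1h_2=0,\qquad h_1\ge-M,\qquad h_2\ge-M\qquad\text{almost everywhere.}
\end{equation}
Neither of the domains $\varphi_j(\D)$ contains $\ol\D$.
\end{theorem}

The third component says that $h_j^+$ cannot be more concentrated than the function $H_s$ with the same mean.

\begin{theorem}\label{thm3.4}
Let $\varphi$ be bounded and univalent in $\D$, with $\varphi(0)=0$ and $\ol\D\not\subset\varphi(\D)$. Let $h(t)=\log|\varphi(e^{it})|$ and suppose that $\av{h^+}=2\log(1+s)$, where $0\le s<1$. Then
\begin{equation}\label{eq3.4}
\av{(h-\lambda)^+}\le\av{(H_s-\lambda)^+}\qquad\text{for all }\lambda\ge0 .
\end{equation}
\end{theorem}

The proof is an adaptation of A.~Baernstein's star-function method \cite{Ba74}. For an earlier use of that method in problems on functions which cover a fixed disc see \cite{NP79}. What matters here is that no covering of $\D$ is assumed.

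Theorem~\ref{thm3.4} is used twice. It bounds the main terms in \eqref{eq1.3}. It also shows that the disjoint sets $\{h_1>0\}$ and $\{h_2>0\}$ are large, which by \eqref{eq3.3} leaves little room for the negative parts. The details are in Section~\ref{sec5}.

\section{Extremal cuts and sublevel sets}\label{sec4}

In this section we prove Theorem~\ref{thm3.2}. We reduce it to a problem on rings which separate two pairs of points. The solution of such problems by the flat metric of an elliptic integral is classical and goes back to Teichm\"uller; see \cite{Ah66,St84}. The point is to identify the homotopy classes which can occur.

Let $U$ be the component of $\{|f|<1\}$ containing the origin and let $T$ be another component. Let $y$ be a point of $\ol T$ nearest to the origin. Then $y\in\D\cap\partial T$, so $\eta=f(y)$ has modulus one. We put
$$
K=\C\setminus f(\D),\qquad \gamma=f([0,y]),\qquad\gamma_0=[0,\eta].
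$$
We have to show that $|y|\ge\rho$.

\subsection{An omitted point on the unit circle}\label{sec4.1}

For a path $\beta$ from $0$ to $\eta$ and a point $b\notin\beta$ let
$$
\chi_\beta(b)=\exp\Bigl(\frac12\int_\beta\frac{dw}{w-b}\Bigr).
$$
This function is continuous in $b$, and $\chi_\beta(b)^2=1-\eta/b$. Its value is obtained by continuing $\sqrt{1-w/b}$ along $\beta$ from the value $1$ at $w=0$.

\begin{lemma}\label{lem4.1}
There is $b\in K$ such that $|b|=1$ and $\chi_\gamma(b)=-\chi_{\gamma_0}(b)$.
\end{lemma}

\begin{proof}
Let $\Delta\subset f(\D)$ be a small open disc centered at $\eta$. The set $\Delta\cap\D$ is connected and meets $f(T)$, so it lies in $f(T)$. Hence $\Delta$ does not meet $V=f(U)$. Since $V$ is a component of $\D\setminus K$, its boundary lies in the compact set
$$
E=(K\cap\ol\D)\cup(\partial\D\setminus\Delta).
$$
Note that $0,\eta\notin E$.

Suppose that the lemma fails. Then $\chi_\gamma=\chi_{\gamma_0}$ on $K\cap\partial\D$. The function equal to $\chi_\gamma$ on $K\cap\ol\D$ and to $\chi_{\gamma_0}$ on $\partial\D\setminus\Delta$ is therefore a continuous square root of $(w-\eta)/w$ on $E$. It extends to a continuous square root on an open neighborhood $O$ of $E$ with $0,\eta\notin O$.

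The set $V\setminus O$ is compact and contains the origin. Hence there is a cycle in $V\cap O$ which has index $1$ at the origin and index $0$ at every point outside $V$, in particular at $\eta$. Along this cycle the argument of $(w-\eta)/w$ changes by $-2\pi$. This is impossible for the square of a continuous function.
\end{proof}

\subsection{A rhombic lattice}\label{sec4.2}

We fix $b$ as in Lemma~\ref{lem4.1}. The points $0,\eta,b$ are distinct. Put
$$
P(w)=w(w-\eta)(w-b).
$$
Let $\Lambda$ be the period lattice of $dw/\sqrt P$ and let $A$ be the area of its fundamental parallelogram. The torus $\C/\Lambda$ covers the $w$-sphere twice, so
\begin{equation}\label{eq4.1}
\iint_\C\frac{d\,\mathrm{area}(w)}{|P(w)|}=\frac A2 .
\end{equation}
Consider the periods
$$
\omega_1=2\int_{[0,\eta]}\frac{dw}{\sqrt P},\qquad
\omega_2=2\int_{[0,b]}\frac{dw}{\sqrt P},\qquad
\omega=2\int_\gamma\frac{dw}{\sqrt P},
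$$
with any choice of the branches.

\begin{lemma}\label{lem4.2}
We have $|\omega|^2\ge3A$.
\end{lemma}

\begin{proof}
The radii $[0,\eta]$ and $[0,b]$ meet only at the origin, so the cycles lying over them form a homology basis of the torus. Thus $\omega_1,\omega_2$ generate $\Lambda$. Up to sign,
\begin{equation}\label{eq4.2}
\omega_1=\frac{2I(\eta/b)}{\sqrt b},\quad
\omega_2=\frac{2I(b/\eta)}{\sqrt\eta},\quad\text{where}\quad
I(\lambda)=\int_0^1\frac{dt}{\sqrt{t(1-t)(1-\lambda t)}} .
\end{equation}
Since $|\eta|=|b|=1$, the numbers $\eta/b$ and $b/\eta$ are conjugate. Hence $|\omega_1|=|\omega_2|$.

Let $W(u)$ be the inverse of the integral $u=\int_0^w dw/\sqrt P$. It is an even elliptic function of order two with lattice $\Lambda$, and it takes each of the values $0,\eta,b,\infty$ with multiplicity two. Its $\eta$-points form the set $\omega_1/2+\Lambda$. The arc $\gamma$ lifts to a path from $0$ to $\omega/2$, so
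$$
\omega=m\omega_1+n\omega_2,\qquad m\text{ odd},\quad n\text{ even}.
$$

All zeros and poles of $1-W/b$ are double. Therefore $d(u)=\sqrt{1-W(u)/b}$, with $d(0)=1$, is a single-valued even meromorphic function in $\C$. Continuation along the lifts of $\gamma$ and $\gamma_0$ gives
$$
d(\omega/2)=\chi_\gamma(b),\qquad d(\pm\omega_1/2)=\chi_{\gamma_0}(b).
$$
These values are nonzero and opposite. Hence $(m,n)\ne(\pm1,0)$, and so $|m^2-n^2|\ge3$.

Let $\vartheta$ be the angle between $\omega_1$ and $\omega_2$, so that $A=|\omega_1|^2|\sin\vartheta|$. By the Cauchy inequality,
$$
|2mn\cos\vartheta|+|(m^2-n^2)\sin\vartheta|\le m^2+n^2 .
$$
It follows that
$$
|\omega|^2=|\omega_1|^2(m^2+n^2+2mn\cos\vartheta)\ge|m^2-n^2|\,A\ge3A .
$$
\end{proof}

\subsection{The length--area estimate}\label{sec4.3}

The ring $f(\D)\setminus\gamma$ has modulus $\mu(|y|)/2\pi$. The domain $f(\D)$ is simply connected and does not contain $b$, so $\sqrt P$ is single-valued in this ring.

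A rectifiable Jordan curve in the ring which surrounds $\gamma$ can be contracted onto the two sides of $\gamma$. The integral of $dw/\sqrt P$ over it is therefore $\pm\omega$. Thus every such curve has length at least one in the metric $|\omega|^{-1}|P|^{-1/2}|dw|$. By \eqref{eq4.1} and Lemma~\ref{lem4.2},
$$
\frac{\mu(|y|)}{2\pi}\le\frac{A}{2|\omega|^2}\le\frac16 .
$$
Hence $|y|\ge\rho$, which is the first assertion of Theorem~\ref{thm3.2}.

\subsection{The extremal cut}\label{sec4.4}

We now show that $\rho$ is sharp. This fact is not needed for Theorem~\ref{thm3.1}.

Take $\eta=e^{i\delta/2}$ and $b=e^{-i\delta/2}$ with $0<\delta\le\pi$, and use principal branches in \eqref{eq4.2}. The ratio $\omega_1/\omega_2$ equals $i$ for $\delta=\pi$. It tends to $1$ as $\delta\to0$, because $I(e^{\pm i\delta})=\log(1/\delta)+O(1)$. So we can choose $\delta$ with $\cos\vartheta=4/5$. Then $\omega=\omega_1-2\omega_2$ satisfies $|\omega|^2=3A$, and $\omega,\omega_2$ is a basis of $\Lambda$.

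The function $W$ maps the segment $[0,\omega/2]$ onto an arc $\beta$ from $0$ to $\eta$. It maps the segment $\omega_2/2+[0,\omega/2]$ onto a disjoint arc $K$ from $b$ to $\infty$. These arcs are the critical trajectories of the quadratic differential $dw^2/(\omega^2P)$, and the ring between them has modulus $A/(2|\omega|^2)=1/6$.

Let $f$ map $\D$ conformally onto $\ol\C\setminus K$ with $f(0)=0$, and let $y=f^{-1}(\eta)$. The extremal property of the Gr\"otzsch ring \cite[Ch.~II]{LV73} gives $\mu(|y|)\ge\pi/3$, that is, $|y|\le\rho$.

The function $d$ is even, and it is odd with respect to its simple zero $\omega_2/2$. Hence $d(u-\omega_2)=-d(u)$, and so $\chi_\beta(b)=-\chi_{\gamma_0}(b)$. If $y$ belonged to $\ol U$, there would be a path from $0$ to $\eta$ in $f(\D)\cap\ol\D$. It would be homotopic in $\C\setminus\{b\}$ both to $\beta$ and to $\gamma_0$, which is impossible. Thus $y$ is a boundary point of another component of $\{|f|<1\}$. This completes the proof of Theorem~\ref{thm3.2}.

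\section{Proof of the main theorem}\label{sec5}

\subsection{Gluing two discs: proof of Theorem \ref{thm3.3}}\label{sec5.1}

Let $U$ and $V$ be the components containing the origin of the sets
$$
L_1=\{z\in\D:|f(z)|<1\},\qquad L_2=\{w\in\D:|g(w)|<1\}.
$$
By analytic continuation $g\circ f=\mathrm{id}$ in $U$, which implies $f(U)\subset V$. In the same way $f\circ g=\mathrm{id}$ in $V$ and $g(V)\subset U$. Hence $f$ maps $U$ conformally onto $V$, with inverse $g$.

Let $T_1$ be the closure of $L_1\setminus U$ and $T_2$ the closure of $L_2\setminus V$. Let $D_j$ be the component of $\D\setminus T_j$ containing the origin. Then $U\subset D_1$, $V\subset D_2$, and
\begin{equation}\label{eq5.1}
|f|\ge1\ \text{ on }D_1\setminus U,\qquad |g|\ge1\ \text{ on }D_2\setminus V .
\end{equation}
By Theorem~\ref{thm3.2}, both $D_1$ and $D_2$ contain the disc $\rho\D$.

The function $f$ has no zeros in $L_1\setminus U$. By the minimum principle, the closure of each component of this set meets $\partial\D$. Hence $T_1\cup(\ol\C\setminus\D)$ is connected and $D_1$ is simply connected. The same is true of $D_2$.

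Now define
$$
\Omega_1=D_1\cup g(D_2),\qquad\Omega_2=f(D_1)\cup D_2 .
$$
By \eqref{eq5.1} we have $D_1\cap g(D_2)=U$ and $f(D_1)\cap D_2=V$. Thus each $\Omega_j$ is a union of two bounded simply connected domains with connected intersection, and so it is a bounded simply connected domain.

Put $F=f$ on $D_1$ and $F=(g|_{D_2})^{-1}$ on $g(D_2)$. The two definitions agree on $U$. The map $F:\Omega_1\to\Omega_2$ is conformal, since the same construction with $f$ and $g$ interchanged gives its inverse.

Let $\varphi_1:\D\to\Omega_1$ be the Riemann map with $\varphi_1(0)=0$, $\varphi_1'(0)>0$, and let $\varphi_2=F\circ\varphi_1$. Then \eqref{eq1.1} holds and $f=\varphi_2\circ\varphi_1^{-1}$ near the origin. Since $\Omega_j\supset\rho\D$, it follows from \eqref{eq3.2} that $h_j\ge-M$.

Next, let $z\in\partial\Omega_1$ and $w\in\partial\Omega_2$ be the limits of $\varphi_1$ and $\varphi_2$ along the same radius. We have to show that $|z|=1$ or $|w|=1$. At every $\zeta\in\D$ either $\varphi_1(\zeta)\in D_1$ or $\varphi_2(\zeta)\in D_2$. By symmetry we may assume that the first alternative holds along a sequence on the radius tending to its end. Then $z\in\partial D_1$ and $w=f(z)$.

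Suppose that $|z|<1$. Then $z\in T_1$, so $|w|\le1$. Moreover $z\notin L_1$, because $U\subset D_1$ and the open set $L_1\setminus U$ does not meet $D_1$. Hence $|w|=1$, and \eqref{eq3.3} is proved.

Finally, if $\ol\D\subset\Omega_1$, then $h_1>0$ and therefore $h_2=0$ almost everywhere. This contradicts $\av{h_1}=\av{h_2}$. The same argument applies to $\Omega_2$. \qed

\subsection{Comparison of Green functions: proof of Theorem \ref{thm3.4}}\label{sec5.2}

The case $s=0$ is trivial, so let $s>0$. Let $G$ and $G_s$ be the Green functions of $\Omega=\varphi(\D)$ and of $N_s$ with pole at the origin, extended by zero. They are continuous and subharmonic in $\C\setminus\{0\}$. Cartan's formula for circular means (see \cite{Ba74} or \cite[Ch.~7]{Du83}) gives
\begin{equation}\label{eq5.2}
\frac1{2\pi}\int_{-\pi}^\pi G(re^{i\tau})\,d\tau=\av{(h-\log r)^+},\qquad r>0,
\end{equation}
and the same relation holds for $G_s$ and $H_s$.

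For $r>0$ and $0\le\theta\le\pi$ put
$$
G^*(re^{i\theta})=\sup_{|E|=2\theta}\int_EG(re^{i\tau})\,d\tau,\qquad
B(re^{i\theta})=\int_{-\theta}^{\theta}G_s(re^{i\tau})\,d\tau ,
$$
where $E$ runs over the subsets of $[-\pi,\pi]$ of Lebesgue measure $2\theta$. Baernstein's theorem \cite[Theorem A]{Ba74} asserts that $G^*$ is subharmonic in the upper half-plane $\Pi$. It is also continuous in $\ol\Pi\setminus\{0\}$, and so is $B$.

If $re^{i\theta}\in\Pi\setminus\Gamma_s$, then the arc of integration in the definition of $B$ lies in $N_s\setminus\{0\}$, where $G_s$ is harmonic. Differentiation under the integral sign shows that $B$ is harmonic in $\Pi\setminus\Gamma_s$.

Fix $\varepsilon>0$ and let $Q=G^*-B-\varepsilon\theta$. We claim that $Q\le0$. Suppose the contrary. For large $r$ we have $G=0$, so $Q\le0$ there. As $r\to0$,
$$
G-G_s\to\log|\varphi'(0)|-\log\psi_s'(0)=\av h-\av{h^+}\le0 .
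$$
Hence $Q$ attains a positive maximum at a point of $\ol\Pi\setminus\{0\}$. We exclude all possible positions of this point.

(a) On the positive axis $Q=0$.

(b) On $\Gamma_s\cap\ol\Pi$ we have $G^*\le2\pi\av{h^+}=2\pi\av{H_s}=B$. Here we used \eqref{eq5.2}, \eqref{eq2.3} and the fact that $G_s=0$ on $\Gamma_s$.

(c) At a point $-r$ with $0<r\le1$ we have, since $H_s\ge0$,
$$
G^*(-r)\le2\pi\bigl(\av{h^+}-\log r\bigr)=2\pi\av{(H_s-\log r)^+}=B(-r).
$$

(d) Consider a point $-r$ with $r>1$. The complement of $\Omega$ is connected, unbounded and meets $\ol\D$. Hence $G$ vanishes at some point of the circle $|z|=r$. Taking for $E$ the complement of an arc of angle $2\delta$ centered at that point, we obtain $G^*(re^{i(\pi-\delta)})\ge G^*(-r)-o(\delta)$. Since $B$ is nondecreasing in $\theta$,
$$
Q(re^{i(\pi-\delta)})\ge Q(-r)+\varepsilon\delta-o(\delta).
$$
So $-r$ is not a point of maximum.

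(e) In the domain $\Pi\setminus\Gamma_s$ the function $Q$ is subharmonic. A maximum there would make $Q$ a positive constant, in contradiction with (a).

Thus $Q\le0$. Letting $\varepsilon\to0$ we get $G^*(-e^\lambda)\le B(-e^\lambda)$, and by \eqref{eq5.2} this is \eqref{eq3.4}. \qed

\subsection{Two consequences of the comparison}\label{sec5.3}

We write $\cos^\pm t$ for $(\cos t)^\pm$.

\begin{lemma}\label{lem5.1}
Under the assumptions of Theorem~\ref{thm3.4},
\begin{gather}
\av{\mathbf 1_{\{h>0\}}}\ge\frac2\pi\arcsin s,\label{eq5.3}\\
\bigl|\av{(h-M)^+e^{-it}}\bigr|\le\av{(H_s-M)^+\cos^+t}.\label{eq5.4}
\end{gather}
\end{lemma}

\begin{proof}
We subtract \eqref{eq3.4} from the equality $\av{h^+}=\av{H_s}$ and obtain
$$
\av{\min(h^+,\lambda)}\ge\av{\min(H_s,\lambda)}.
$$
Divide by $\lambda$ and let $\lambda\to0$. Since $H_s>0$ exactly for $|t|<2\arcsin s$, this gives \eqref{eq5.3}.

Next, let $|E|=2\theta>0$ and put $\lambda=\max(M,H_s(\theta))$. By \eqref{eq3.4} and the monotonicity of $H_s$,
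\begin{align*}
\int_E(h-M)^+dt&\le2\theta(\lambda-M)+\int_{-\pi}^\pi(h-\lambda)^+dt\\
&\le2\theta(\lambda-M)+\int_{-\pi}^\pi(H_s-\lambda)^+dt=\int_{-\theta}^\theta(H_s-M)^+dt .
\end{align*}
We apply this to $E=\{t:\cos(t-t_0)>c\}$ and integrate over $0<c<1$. It follows that for every $t_0$
$$
\av{(h-M)^+\cos(t-t_0)}\le\av{(h-M)^+\cos^+(t-t_0)}\le\av{(H_s-M)^+\cos^+t},
$$
which is \eqref{eq5.4}.
\end{proof}

\subsection{An elementary inequality}\label{sec5.4}

Define
\begin{align*}
J(s)&=\frac M\pi+\av{(H_s-M)^+\cos^+t}=\av{\max(H_s,M)\cos^+t},\\
X(s)&=2\log(1+s)-M\Bigl(\frac12-\frac2\pi\arcsin s\Bigr).
\end{align*}

\begin{lemma}\label{lem5.2}
For $0\le s\le0.8$ we have $J(s)\le0.156+\frac34X(s)$.
\end{lemma}

\begin{proof}
By \eqref{eq2.3},
\begin{equation}\label{eq5.5}
J(s)=2s-s^2+\av{H_s\cos^-t}+\av{(M-H_s)^+\cos^+t}.
\end{equation}

First let $s\le1/\sqrt2$. Then $H_s=0$ for $|t|\ge\pi/2$, so the first mean in \eqref{eq5.5} vanishes. For $0<v\le0.99s$, formula \eqref{eq2.2} gives
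$$
\cosh\frac{H_s}2-1\ge0.01\,\frac{1-s}{1+s}>0.0017>\cosh\frac M2-1 .
$$
Thus $H_s\ge M$ for $0<|t|\le\tau=2\arcsin(0.99s)$. The second mean in \eqref{eq5.5} is therefore at most $M(1-\sin\tau)/\pi$. Since $\sin\tau\ge1.98s\sqrt{1-s^2}$, we obtain $J-\frac34X\le\Phi$, where
$$
\Phi(s)=2s-s^2-\frac32\log(1+s)+\frac M\pi\Bigl(1+\frac{3\pi}8-1.98s\sqrt{1-s^2}-\frac32\arcsin s\Bigr).
$$
On $[0,1/\sqrt2]$ we have
$$
\Phi''(s)\le-2+\frac32+\frac M\pi\cdot\frac{1.98\,s(3-2s^2)}{(1-s^2)^{3/2}}\le-\frac12+\frac{8M}\pi<-0.3 .
$$
To six decimal places, $\log1.45=0.371564$, $\arcsin0.45=0.466765$ and $\sqrt{1-0.45^2}=0.893029$. These values give
$$
\Phi(0.45)<0.1558,\qquad|\Phi'(0.45)|<0.004 .
$$
By Taylor's formula, $\Phi\le0.1558+0.004^2/0.6<0.156$ on the whole interval.

Now let $1/\sqrt2\le s\le0.8$. Then $X(s)\ge2\log(1+s)$. For $|t|\ge\pi/2$ we have
$$
\cosh\frac{H_s(t)}2\le\frac{\sqrt2\,(s+1/2)}{1+s}<1.03,
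$$
so $H_s(t)<1$ there. Moreover, $H_s$ vanishes for $|t|\ge2\arcsin0.8$, and the sine of this angle is $0.96$. Hence the first mean in \eqref{eq5.5} is at most $0.04/\pi<0.013$. The second is at most $M/\pi<0.023$.

Finally, $2s-s^2-\frac32\log(1+s)$ decreases for $s\ge1/2$ and is less than $0.115$ at $s=0.7$. Altogether $J-\frac34X<0.151$ in this case.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm3.1}}\label{sec5.5}

Let $f\in\sigma$ and let $g\in S$ be the continuation of its inverse. For $r<1$ the functions $f(rz)/r$ and $g(rw)/r$ are again mutually inverse near the origin, and the second coefficient of the first is $ra_2$. So we may assume that $f$ and $g$ are holomorphic in a neighborhood of $\ol\D$. Let $\varphi_j$, $h_j$ and $x$ be given by Theorem~\ref{thm3.3}.

If $e^x\ge3$, then \eqref{eq1.3} and Bieberbach's inequality $|c_j|\le2$ give $|a_2|\le4/3$. Suppose that $e^x<3$, and define $s_j\ge0$ by $\av{h_j^+}=2\log(1+s_j)$. Since $\av{h_j^+}\le x+M$ and $3e^M<1.8^2$, we have $s_j<0.8$. Thus Lemmas~\ref{lem5.1} and~\ref{lem5.2} apply for $j=1,2$.

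By \eqref{eq3.3}, at almost every point one of $h_1,h_2$ is zero and the other is at least $-M$. Therefore
$$
h_2-h_1=(h_2-M)^+-(h_1-M)^++R,\qquad|R|\le M .
$$
Since $R$ is real, $|\av{Re^{-it}}|\le M\av{|\cos t|}=2M/\pi$. Together with \eqref{eq1.3} and \eqref{eq5.4} this yields
\begin{equation}\label{eq5.6}
|a_2|\le2e^{-x}\bigl(J(s_1)+J(s_2)\bigr).
\end{equation}

Again by \eqref{eq3.3}, the sets $\{h_1>0\}$ and $\{h_2>0\}$ are disjoint up to a null set. The function $h_1^-+h_2^-$ vanishes almost everywhere on both of them and is at most $M$ elsewhere. Using \eqref{eq1.2} and \eqref{eq5.3} we obtain
\begin{equation}\label{eq5.7}
\begin{split}
2x&=\av{h_1^+}+\av{h_2^+}-\av{h_1^-+h_2^-}\\
&\ge\av{h_1^+}+\av{h_2^+}-M\Bigl(1-\frac2\pi\arcsin s_1-\frac2\pi\arcsin s_2\Bigr)\\
&=X(s_1)+X(s_2).
\end{split}
\end{equation}

It follows from \eqref{eq5.6}, Lemma~\ref{lem5.2} and \eqref{eq5.7} that
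$$
|a_2|\le2e^{-x}\Bigl(0.312+\frac32x\Bigr)=3e^{-x}(x+0.208).
$$
The right-hand side attains its maximum over $\mathbb R$ at $x=0.792$. Hence $|a_2|\le3e^{-0.792}$, and Theorem~\ref{thm3.1} is proved. \qed

\end{document}
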